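\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Generic Euler--Arnold equations and degenerations of coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first integrals of the Euler--Arnold equation of a very general quadratic Hamiltonian $H$ on an arbitrary finite-dimensional Lie algebra $\fg$. On a coadjoint orbit of dimension at least $4$ there are only two possibilities. If $[\fg,\fg]$ is constant on the orbit, the equation is linear and completely integrable. Otherwise it has no rational integral independent of $H$, and not even a multivalued one with rational differential. We deduce that the Poisson centralizer of $H$ in $S(\fg)$ is generated by $H$ and the Casimir polynomials, unless $\fg$ is two-step nilpotent and has orbits of dimension at least $4$. Next, we classify the connected Lie groups on which almost every left-invariant metric has a geodesic flow integrable by Killing tensors, invariant or not. These are the nilpotent groups of step at most two and the groups whose coadjoint orbits have dimension at most two. The proofs rest on degenerating an orbit to one of two model systems, whose variational equations are the Airy and the Kloosterman equations.
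\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler--Arnold equations}
Let $\fg$ be a finite-dimensional complex Lie algebra. The algebra $S(\fg)=\bc[\fg^*]$ has the Poisson bracket determined by $\{a,b\}=[a,b]$ for $a,b\in\fg$. A quadratic form $H\in S^2\fg$ defines the \emph{Euler--Arnold equation}
$$\dot f=\{f,H\}.$$
If $\fg$ is the complexified Lie algebra of a real Lie group $G$ and $H$ is real and positive definite, this is the reduced geodesic equation of a left-invariant metric on $G$, see \cite{a}. The flow preserves the coadjoint orbits. Its obvious integrals are the energy $H$ and the Casimir polynomials, which form the algebra $S(\fg)^{\fg}$.

\subsection{Integrable and non-integrable cases}
Many special Hamiltonians are integrable, for example those of Manakov \cite{ma} and of Mishchenko and Fomenko \cite{mf}. For two classes of Lie algebras no special choice is needed. The first consists of the algebras whose coadjoint orbits have dimension at most $2$, see Bolsinov and Bao \cite{bb}. The second consists of the two-step nilpotent algebras, where the equation is linear on each orbit, see Butler \cite{bu}.

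The obstructions to integrability in the literature concern particular Lie algebras. Kozlov and Onishchenko \cite{ko} treated $\mathfrak{e}(3)$ and Veselov \cite{ve} treated $\mathfrak{so}(4)$. Adler and van Moerbeke \cite{avm} and Haine \cite{h} studied algebraic integrability of diagonal metrics on $\mathfrak{so}(4)$ and $\mathfrak{so}(N)$. Non-integrable nilpotent examples appear in \cite{mss,bg}. Kruglikov and Matveev \cite{km} proved that a generic Riemannian metric has no nontrivial integrals polynomial in momenta, but their perturbations do not preserve left invariance.

The problem we solve is to decide, for every Lie algebra, whether a generic quadratic Hamiltonian has any integrals besides the obvious ones. We say that a property holds for \emph{very general} $H$ if it holds outside a countable union of proper Zariski closed subsets of $S^2\fg$. Such a union meets any real form of $S^2\fg$ in a set of measure zero.

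\subsection{Integrals on a coadjoint orbit}
We call a coadjoint orbit $\cO\subset\fg^*$ a \emph{Heisenberg orbit} if every element of $[\fg,\fg]$ is constant on $\cO$. Rational functions and forms on $\cO$ are restrictions of rational functions and forms on $\fg^*$. We do not assume that $\fg$ or $\cO$ is algebraic.

\subsection*{Theorem A}
\emph{Let $\cO\subset\fg^*$ be a coadjoint orbit of dimension $2n\ge4$, and let $H\in S^2\fg$ be very general.
\begin{enumerate}
\item If $\cO$ is a Heisenberg orbit, then $H$ has $n$ commuting polynomial integrals that are independent on $\cO$.
\item Otherwise every rational integral $f$ of $H$ on $\cO$ satisfies $dH\wedge df=0$ on $\cO$. The same is true for every multivalued integral $f$ with rational differential.
\end{enumerate}}

If $\fg=[\fg,\fg]$, the second case covers all orbits of dimension at least $4$. This applies to semisimple Lie algebras, and to the Kirchhoff equations on $\mathfrak{e}(N)$ for $N\ge3$.

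\subsection{The centralizer of a quadratic Hamiltonian}
Theorem~A leads to an exact description of the polynomial integrals. Call $\fg$ \emph{exceptional} if $[[\fg,\fg],\fg]=0$ and $\fg$ has a coadjoint orbit of dimension at least $4$.

\subsection*{Theorem B}
\emph{Let $H\in S^2\fg$ be very general.
\begin{enumerate}
\item The Poisson centralizer of $H$ in $S(\fg)$ equals $S(\fg)^{\fg}[H]$ if and only if $\fg$ is not exceptional.
\item If $\fg$ is not exceptional and $\Delta\in U(\fg)$ has order $2$ and symbol $H$, then the centralizer of $\Delta$ in $U(\fg)$ is generated by $\Delta$ and the center.
\end{enumerate}}

Homogeneous integrals in $S(\fg)$ are the same as left-invariant Killing tensors. On a connected group, a Casimir polynomial is also a polynomial in the right-invariant vector fields, and these are Killing fields. So on a connected group with non-exceptional Lie algebra, almost every left-invariant metric has the following property: all its invariant Killing tensors are generated by the metric and Killing vector fields.

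\begin{rem}
Bolsinov, Konyaev and Matveev \cite[Problem 60]{bkm} ask when this property holds, with emphasis on nilpotent and solvable groups. Theorem~B answers their question for almost all metrics on every non-exceptional group. Earlier results deal with two-step nilpotent groups \cite{dbm}, almost abelian groups (Berto-Cuevas, del Barco and Moroianu, see \cite[Section 9.3]{bkm}) and bi-invariant metrics \cite{mnn,hs}.
\end{rem}

\subsection{Geodesic flows}
A geodesic flow on a Lie group may also have integrals that are not left-invariant. Our third result takes these into account. It shows that the two classes from \cite{bb} and \cite{bu} are the only ones.

\subsection*{Theorem C}
\emph{Let $G$ be a connected real Lie group.
\begin{enumerate}
\item Suppose that $G$ is nilpotent of step at most $2$, or that its coadjoint orbits have dimension at most $2$. Then the geodesic flow of almost every left-invariant metric on $G$ is Liouville integrable by integrals polynomial in momenta.
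\item For any other $G$, the geodesic flow of almost every left-invariant metric is not integrable by integrals polynomial in momenta, either in the Liouville sense or in the noncommutative sense.
\end{enumerate}}

The first statements of Theorems~A and~C are essentially known. We include their short proofs to have complete classifications.

\subsection{Degenerations of coadjoint orbits}
We magnify a small piece of $\cO$, with different scales in different directions, and let $H$ depend on the scale. If a general $H$ had a second integral $f$, the rescaled form $dH\wedge df$ would have a nonzero limit. The main step is to show that every non-Heisenberg orbit of dimension $2n\ge4$ has one of two explicit systems as a limit. The first is a higher order version of the second Painlev\'e equation. The second is a quartic Hamiltonian on a symplectic vector space. For both, a theorem of Katz \cite{k} on differential Galois groups rules out the limit form.

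Several ingredients come from earlier work. Limits of commuting families in $S(\fg)$ go back to Vinberg \cite{vi}. Casale and Davy \cite{cd} transfer irreducibility from a degenerate differential equation to the general member of a family. The obstruction given by a variational equation is due to Ziglin \cite{z} and to Morales-Ruiz and Ramis \cite{mr}. The Airy equation was used in this way for the second Painlev\'e equation by Morales-Ruiz \cite{mo} and by Casale and Weil \cite{cw}.

\subsection{Further questions}
Our method does not locate the special Hamiltonians that have additional integrals. We do not know whether, for a given non-exceptional $\fg$, they all lie in one proper algebraic subset of $S^2\fg$. The method also says nothing about integrals that are only smooth. Finally, Theorem~C falls short of a list of generators for the non-invariant Killing tensors, which \cite[Problem 60]{bkm} also asks for.

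\subsection{Organization of the paper}
Section~2 introduces conservation forms and treats Heisenberg orbits. Section~3 studies the two model systems. In Section~4 we construct the degenerations and prove Theorem~A. Theorems~B and~C are proved in Sections~5 and~6.

\section{Coadjoint orbits and conservation forms}

\subsection{Notation}
We write $\pi$ for the Poisson tensor on $\fg^*$ and $X_f=\{\,\cdot\,,f\}=\pi\,df$ for the Hamiltonian vector field of $f$. Coadjoint orbits are orbits of the connected simply connected complex group with Lie algebra $\fg$. They are connected complex symplectic manifolds immersed in $\fg^*$. A \emph{rational form} on an orbit $\cO$ is a quotient $P/R$, where $P$ is the restriction of a polynomial differential form and $R$ is a polynomial that is not identically zero on $\cO$.

For a fixed point $x\in\cO$ we put
$$\omega(a,b)=x([a,b]),\qquad \fg_x=\ker\omega,\qquad \fk=\ker x\subset\fg.$$
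The map $a\mapsto da$ identifies $\fg/\fg_x$ with $T_x^*\cO$. When $\dim\cO=2n\ge4$, we put $m=n-1\ge1$.

\subsection{Conservation forms}
The following definition makes sense on a coadjoint orbit and on an affine space with a polynomial Poisson structure.

\begin{defn}
A conservation form of a Hamiltonian $h$ is a nonzero rational $2$-form $\beta$ such that
\begin{equation}\label{eq:cons}
d\beta=0,\qquad dh\wedge\beta=0,\qquad \iota_{X_h}\beta=0.
\end{equation}
\end{defn}

If $f$ is a possibly multivalued integral with rational differential and $dh\wedge df\ne0$, then $dh\wedge df$ is a conservation form. Note also that a constant Hamiltonian on an orbit of positive dimension has conservation forms.

\subsection{Heisenberg orbits}
Since $[[\fg,\fg],\fg]$ is an ideal, the orbit of $x$ is a Heisenberg orbit if and only if $x$ vanishes on $[[\fg,\fg],\fg]$. Choose a basis of $\fg$ and write $H=\frac12x^TAx$ with a symmetric matrix $A$. Following \cite{bu}, consider the polynomials
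$$I_k(x)=\tfrac12\,x^TA\,(\pi(x)A)^{2k}x,\qquad I_0=H.$$

\begin{prop}\label{pr:heis}
On a Heisenberg orbit $\cO$ of dimension $2n>0$ the functions $I_k$ commute. For $H$ in a nonempty Zariski open set, $I_0,\dots,I_{n-1}$ are independent on $\cO$.
\end{prop}

\begin{proof}
The matrix $\pi$ is constant on $\cO$, so $X_{I_k}=(\pi A)^{2k+1}x$ on $\cO$. Hence $\{I_k,I_l\}=x^TA(\pi A)^{2k+2l+1}x$. This is zero because the matrix is skew-symmetric.

Fix $x\in\cO$ and let $T=T_x\cO$ be the image of $\pi$. Some element of $[\fg,\fg]$ is a nonzero constant on $\cO$, so $x\notin T$. We can therefore prescribe $A$ independently on $T\times T$ and on $\{x\}\times T$. The first choice makes $\pi A|_T$ an arbitrary element of $\mathfrak{sp}(T)$, and the second makes $\pi Ax$ an arbitrary vector of $T$. Take an operator with simple spectrum and a cyclic vector. Then $X_{I_0},\dots,X_{I_{n-1}}$ are independent at $x$, which is a Zariski open condition on $A$.
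\end{proof}

This proves Theorem~A(1).

\section{Two model systems}

\subsection{Linearization along a curve}
Let $h$ be a polynomial Hamiltonian on $\bc^{2n}=\bc\times\bc^{2m+1}$, and let $u$ be the first coordinate. Suppose that $X_h$ is tangent to a curve $\Gamma=\{(u,\gamma(u))\}$ with rational $\gamma$. Suppose also that $X_h(u)$ and $dh$ are nonzero at a general point of $\Gamma$. Under the substitution $j_t(u,y)=(u,\gamma(u)+ty)$ we have, as $t\to0$,
\begin{equation}\label{eq:lin}
j_t^*\frac{X_h}{X_h(u)}\longrightarrow\partial_u+(B(u)y)\cdot\partial_y,\qquad
\frac{j_t^*h-h(\Gamma)}{t}\longrightarrow\ell(u)y.
\end{equation}
Here $B$ is a rational matrix and $\ell\ne0$ is a rational covector. The function $\ell(u)y$ is an integral of the linear system $y'=B(u)y$. The subsystem $\ell(u)y=0$ has rank $2m$ and is called the \emph{reduced variational equation}. It is the linearized flow on $TY|_\Gamma/T\Gamma$, where $Y$ is the level of $h$ containing $\Gamma$. It depends only on $Y$ and on the direction of $X_h$ along $Y$.

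The next lemma is a version for $2$-forms of the criterion from \cite{z,mr}.

\begin{lem}\label{le:curve}
Suppose that the differential Galois group of the reduced variational equation over $\bc(u)$ is $\Sp_{2m}$ in its standard representation. Then $h$ has no conservation form.
\end{lem}

\begin{proof}
Let $\beta$ be a conservation form, and let $\beta_1$ be the first nonzero Laurent coefficient of $j_t^*\beta$ at $t=0$. It is a rational form in $(u,y)$. It satisfies \eqref{eq:cons} with respect to the limit vector field and the limit function in \eqref{eq:lin}.

Let $\Psi(u)$ be a fundamental matrix of $y'=By$, and put $y=\Psi(u)c$. In the coordinates $(u,c)$ the limit vector field is $\partial_u$. Since $d\beta_1=0$ and $\iota_{\partial_u}\beta_1=0$, the form $\beta_1$ involves only $c$. It is thus a nonzero closed rational $2$-form $\bar\beta$ on the solution space $S=\bc^{2m+1}$. It is obtained by setting $du=0$ and substituting $y=\Psi c$ into a form defined over $\bc(u)$. A Galois automorphism replaces $\Psi$ by $\Psi g$, and it fixes the constant coefficients of $\bar\beta$. Hence $g^*\bar\beta=\bar\beta$. In the same way $c_0=\ell(u)\Psi(u)c$ is a Galois invariant linear function on $S$.

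We have $dc_0\wedge\bar\beta=0$. For a unique integer $k$ the closed form $c_0^k\bar\beta$ has a pole of order exactly one along $S_0=\ker c_0$. This pole is logarithmic. Its residue $\alpha$ is a nonzero closed rational $1$-form on $S_0=\bc^{2m}$, invariant under $\Sp_{2m}$. The group is transitive on $S_0\setminus\{0\}$, so $\alpha$ has no polar divisor and is polynomial. Write $\alpha=df$ for a polynomial $f$ with $f(0)=0$. Then $f$ is invariant, hence zero. This is a contradiction.
\end{proof}

We use the following result of Katz \cite{k}. See also \cite[Theorem 1]{ks}, \cite[Proposition 4.1.1]{hj} and \cite{fg}.

\begin{thm}\label{th:katz}
For every $m\ge1$, the Airy operator $\partial_\zeta^{2m}-\zeta$ and the Kloosterman operator $(\zeta\partial_\zeta)^{2m}-\zeta$ have differential Galois group $\Sp_{2m}$ over $\bc(\zeta)$, acting in the standard representation.
\end{thm}

\subsection{The Painlev\'e model}
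Consider $\bc^{2n}$ with coordinates $\tau,\sigma,q_1,\dots,q_m$, $p_1,\dots,p_m$ and the brackets
\begin{equation}\label{eq:bracket}
\{\tau,\sigma\}=1,\qquad\{q_i,p_i\}=1,\qquad\{\tau,p_1\}=q_1.
\end{equation}
All other pairs of coordinates commute. The \emph{Painlev\'e model} is the Hamiltonian
$$h=\sigma+\frac{(-1)^m}{2}\tau^2+\sum_{i=1}^{m-1}p_iq_{i+1}+\frac12p_m^2.$$

\begin{prop}\label{pr:painleve}
The Painlev\'e model has no conservation form.
\end{prop}

\begin{proof}
The equations of motion are
$$\dot q_i=q_{i+1},\quad\dot p_{i+1}=-p_i\quad(i<m),\qquad\dot q_m=p_m,\qquad\dot p_1=(-1)^{m-1}\tau q_1,$$
$$\dot\tau=1+q_1\dot q_1,\qquad\dot\sigma=(-1)^{m-1}\tau.$$
In particular $q_1^{(2m)}=\tau q_1$. The curve $q=p=0$, $h=0$ is invariant and is parametrized by $\tau$. Along it $\dot\tau=1$ up to terms of second order in $q,p$. So the reduced variational equation is $\partial_\tau^{2m}q_1=\tau q_1$. Now apply Theorem~\ref{th:katz} and Lemma~\ref{le:curve}.
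\end{proof}

\begin{rem}
For a suitable origin of the time $s$ we have $\tau=s+q_1^2/2$. For $m=1$ the function $w=q_1/2$ satisfies the second Painlev\'e equation $w''=2w^3+sw$.
\end{rem}

\subsection{The quartic model}
Put
$$D(\lambda)=\lambda^{2m}(\lambda^2-1),\qquad N(\lambda)=\lambda^2-9,\qquad E=\bc[\lambda]/(D).$$
Then $\dim E=2n$. For $z\in E$, let $u(z)$ be the coefficient of $\lambda^{2n-1}$ in the representative of degree less than $2n$. Define
$$r(z)=u(Nz),\qquad\Omega(z_1,z_2)=r\bigl(z_1(-\lambda)z_2(\lambda)\bigr).$$
The form $\Omega$ is skew-symmetric because $r$ vanishes on even polynomials. It is nondegenerate because the pairing $u(z_1z_2)$ is nondegenerate and $N$ is invertible in $E$. Give $E$ the constant Poisson structure for which $df=\Omega(X_f,\cdot\,)$.

Multiplication by $\lambda$ lies in $\mathfrak{sp}(E)$, and it is the Hamiltonian field of $K(z)=\frac12\Omega(\lambda z,z)$. The Hamiltonian field of $r$ is the constant vector $1\in E$. The \emph{quartic model} is the Hamiltonian
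$$h=r^2K.$$

\begin{prop}\label{pr:quartic}
The quartic model has no conservation form.
\end{prop}

\begin{proof}
We have $X_h=r^2(\lambda z+2hr^{-3})$. The smooth hypersurface $Y=\{h=\frac12\}$ is the zero level of $h'=K-\frac12r^{-2}$. On $Y$ the field $X_h$ is proportional to
$$X_{h'}=\lambda z+r^{-3}.$$
So we may compute the reduced variational equation using $X_{h'}$.

Let $s$ be the time of $X_{h'}$ and $\partial=d/ds$. The functions $u(\lambda^jz)$ with $0\le j<2n$ are coordinates on $E$, and along a trajectory they equal $\partial^ju$. The system becomes the scalar equation
$$D(\partial)u=r^{-3},\qquad r=N(\partial)u.$$
It has the solution
$$u=-\frac18e^s+\frac1{D(3)}e^{-3s},\qquad r=e^s.$$
This is a rational curve $\Gamma$ parametrized by $r$. On $\Gamma$ the integral $h'$ is a linear combination of $e^{2s}$, $e^{-2s}$ and $e^{-6s}$. Hence it is zero, and $\Gamma\subset Y$.

Put $Z=e^{-4s}$. The full variational equation along $\Gamma$ is given by the operator $D(\partial)+3ZN(\partial)$. Introduce
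$$M=(\partial-1)\partial^{2m}+3Z(\partial+3),\qquad L=\partial^{2m}+3Z.$$
From $(\partial+1)Z=Z(\partial-3)$ and $(\partial+3)Z=Z(\partial-1)$ we obtain
$$D(\partial)+3ZN(\partial)=(\partial+1)M,\qquad(\partial+3)M=L\,(\partial-1)(\partial+3).$$
Thus $\ker M$ is a Galois invariant subspace of dimension $2m+1$ in the solution space, and $(\partial-1)(\partial+3)$ maps it equivariantly to $\ker L$. The kernel of this map lies in the span of $e^s$ and $e^{-3s}$. It does not contain $e^s$, because $Me^s=12e^{-3s}$. Therefore the map is onto.

In the variable $\zeta=-3\cdot4^{-2m}Z$, the operator $L$ is a multiple of the Kloosterman operator. The field $\bc(r)$ is finite over $\bc(\zeta)$ and $\Sp_{2m}$ is connected. By Theorem~\ref{th:katz}, the Galois group over $\bc(r)$ acts on $\ker L$ through the whole group $\Sp_{2m}$. So $\ker L$ is an irreducible subquotient of dimension $2m\ge2$ of the full solution space.

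On the other hand, the invariant filtration $T\Gamma\subset TY|_\Gamma\subset E$ has quotients of ranks $1$, $2m$ and $1$. By the Jordan--H\"older theorem, the solution space of the middle quotient is isomorphic to $\ker L$. Lemma~\ref{le:curve} completes the proof.
\end{proof}

\subsection{The quartic model as an Euler--Arnold equation}\label{ss:an}
Let $(\omega_{ij})$ be any nondegenerate skew-symmetric matrix of size $2m$. Complete $r$ to linear coordinates $r,p,v_1,\dots,v_{2m}$ on $E$ whose only nonzero brackets are $\{p,r\}=1$ and $\{v_i,v_j\}=\omega_{ij}$. Near $r=1$ the functions
\begin{equation}\label{eq:coord}
\nu=r^2,\qquad\theta=rp,\qquad y_i=rv_i
\end{equation}
are local coordinates, and their brackets are
\begin{equation}\label{eq:an}
\{y_i,y_j\}=\omega_{ij}\nu,\qquad\{\theta,y_i\}=y_i,\qquad\{\theta,\nu\}=2\nu,\qquad\{y_i,\nu\}=0.
\end{equation}
The Hamiltonian $r^2K$ is a homogeneous quadratic polynomial in $\nu,\theta,y_i$.

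\section{Degenerations of coadjoint orbits}

In this section $\cO$ is a coadjoint orbit of dimension $2n\ge4$ and $x\in\cO$.

\subsection{Limits of conservation forms}
Let $\pi_0$ be a polynomial Poisson structure on $\bc^{2n}$ and let $h$ be a polynomial.

\begin{defn}\label{def:deg}
The orbit $\cO$ degenerates to $(\pi_0,h)$ if there are a ball $U\subset\bc^{2n}$, a holomorphic family of maps $\varphi_t:U\to\cO$ for $|t|<\varepsilon$, and a Laurent polynomial $H_t\in S^2\fg[t,t^{-1}]$ with the following properties.
\begin{enumerate}
\item The map $\varphi_t$ is locally biholomorphic for $t\ne0$.
\item The Taylor coefficients in $t$ of $\varphi_t:U\to\fg^*$ are rational maps.
\item For some integer $k$, the tensor $t^k\varphi_t^*\pi$ and the form $d(\varphi_t^*H_t)$ extend holomorphically to $t=0$, with values $\pi_0$ and $dh$.
\end{enumerate}
\end{defn}

\begin{prop}\label{pr:limit}
Suppose that $\cO$ degenerates to $(\pi_0,h)$ and that $h$ has no conservation form. Then a very general $H\in S^2\fg$ has no conservation form on $\cO$.
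\end{prop}

\begin{proof}
Fix $d$. Consider the triples $(H,P,R)$ in which $P$ is a polynomial $2$-form, $R$ is a polynomial, both have degree at most $d$, and $P/R$ is a conservation form of $H$ on $\cO$. After clearing denominators, the equations \eqref{eq:cons} at each point of $\cO$ are polynomial in the coefficients of $H,P,R$. The conditions $P|_\cO\ne0$ and $R|_\cO\ne0$ are Zariski open. So these triples form a locally closed set $\mathcal I_d$, and its image in $S^2\fg$ is constructible. It suffices to show that this image is not dense.

Suppose that it contains a nonempty Zariski open set $\mathcal U$. Replacing $H_t$ by $H_t+tH'$ preserves the conditions of Definition~\ref{def:deg}. We may thus assume that $H_1\in\mathcal U$, and then $H_t\in\mathcal U$ for all but finitely many $t$. The pullback of $\mathcal I_d$ under $t\mapsto H_t$ contains an algebraic curve dominating the $t$-line. Take a point over $t=0$ on a smooth complete model of this curve. After replacing $t$ by a power of $t$, we get conservation forms $P_t/R_t$ of $H_t$ for small $t\ne0$, with coefficients meromorphic at $t=0$.

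Since $\cO$ is connected and $\varphi_t$ is open, $\varphi_t^*P_t$ and $\varphi_t^*R_t$ are nonzero. Write
$$\varphi_t^*P_t=t^a(P_0+O(t)),\qquad\varphi_t^*R_t=t^b(R_0+O(t)),$$
with $P_0\ne0$ and $R_0\ne0$. Both are rational by property (2). Away from the zeros of $R_0$, the forms $t^{b-a}\varphi_t^*(P_t/R_t)$ converge locally uniformly to $P_0/R_0$. By property (3), the three equations \eqref{eq:cons} pass to the limit. So $P_0/R_0$ is a conservation form of $h$, a contradiction.
\end{proof}

\subsection{Degeneration to the Painlev\'e model}
One nonvanishing double commutator suffices for this degeneration.

\begin{lem}\label{le:weights}
Let $\tau,q_1,\dots,q_m,p_1,\dots,p_m\in\fk$ and $Q\in S^2\fg$, and put $\sigma=Q-Q(x)$. Suppose that at the point $x$ we have $\{\tau,\sigma\}=\{q_i,p_i\}=1$, and that the brackets of all other pairs vanish at $x$. If $x([p_1,[p_1,\tau]])\ne0$, then $\cO$ degenerates to the Painlev\'e model.
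\end{lem}

\begin{proof}
These $2n$ functions are local coordinates on $\cO$ centered at $x$. Rescale $p_1$ and $q_1$ so that $x([p_1,[p_1,\tau]])=1$. This number is $\{\{\tau,p_1\},p_1\}(x)$, which is the coefficient of $q_1$ in the Taylor series of $\{\tau,p_1\}$. Assign weights to the coordinates as follows:
$$
\begin{array}{c|ccccc}
\text{coordinate}&q_1&\sigma&q_i,\ p_i\ (i\ge2)&\tau&p_1\\ \hline
\text{weight}&4&6&7&8&10
\end{array}
$$
Let $\varphi_t$ multiply each coordinate of weight $w$ by $t^w$. Its Taylor coefficients in $t$ are polynomial.

Consider the bracket of two distinct coordinates of weights $w$ and $w'$. In $t^{14}\varphi_t^*\pi$, a monomial of weight $l$ in its Taylor series acquires the factor $t^{14+l-w-w'}$. Constant terms occur only for conjugate pairs, for which $w+w'=14$. A nonconstant monomial has $l\ge4$, with equality only for $q_1$. Also $w+w'\le18$, with equality only for the pair $\tau,p_1$. Therefore $t^{14}\varphi_t^*\pi$ tends to \eqref{eq:bracket}.

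Let $H_t$ be obtained from the model Hamiltonian $h$ by replacing $\sigma$ with $t^{-6}Q$ and multiplying every other coordinate of weight $w$ by $t^{-w}$. Then $H_t\in S^2\fg[t^{-1}]$ and $\varphi_t^*H_t=h+t^{-6}Q(x)$.
\end{proof}

\subsection{Conical orbits}
Suppose that $x$ vanishes on $\fg_x$. Then there is $\theta\in\fg$ with
$$\omega(\theta,a)=2x(a)\qquad\text{for all }a\in\fg.$$
The one-parameter subgroup of $\theta$ dilates $x$, so $\cO$ is stable under dilations. We have $\theta\in\fk$, and the $\omega$-orthogonal complement of $\fk$ is $\bc\theta+\fg_x\subset\fk$. In particular $\omega|_\fk$ has rank $2m$.

\begin{prop}\label{pr:conical}
If $x$ vanishes on $\fg_x$, then $\cO$ degenerates to one of the two models.
\end{prop}

\begin{proof}
Assume first that $x([a,[a,\theta]])\ne0$ for some $a\in\fk$. Since $[a,\theta]\in\fk$, the element $a$ is not in the radical of $\omega|_\fk$. Complete $p_1=a$ to a symplectic basis $q_i,p_i$ of a complement to this radical in $\fk$. Choose $\nu\in\fg$ that is $\omega$-orthogonal to all $q_i,p_i$ and has $x(\nu)=1$. Then Lemma~\ref{le:weights} applies with $\tau=\theta$ and $Q=\nu^2/4$.

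Now assume that $x([a,[a,\theta]])=0$ for all $a\in\fk$. Polarization gives $\omega([\theta,a],b)=\omega(a,[\theta,b])$ for $a,b\in\fk$. By the Jacobi identity, the sum of the two sides is $\omega(\theta,[a,b])=2\omega(a,b)$. Hence
\begin{equation}\label{eq:theta}
[\theta,a]-a\in\bc\theta+\fg_x\qquad\text{for all }a\in\fk.
\end{equation}
Choose $\nu\in\fg$ with $x(\nu)=1$, and $y_1,\dots,y_{2m}\in\fk$ with a nondegenerate matrix $\omega_{ij}=\omega(y_i,y_j)$. Near $x$, the slice $\nu=1$ of $\cO$ has coordinates $\theta,y_i$. Let $\psi(\theta,y)$ be its parametrization. In the coordinates of \S\ref{ss:an}, define near $r=1$
$$\varphi_t(r,p,v)=r^2\,\psi(t^2p/r,\ tv/r).$$
Its Taylor coefficients in $t$ are rational. The functions $\nu$, $\Theta=t^{-2}\theta$ and $Y_i=t^{-1}y_i$ pull back to the coordinates \eqref{eq:coord}.

For any $a\in\fg$ we have $\varphi_t^*a=x(a)r^2+O(t)$. Elements of $\fg_x$ vanish to second order at $x$, so they pull back to $O(t^2)$. The same is true for $\theta$. Using \eqref{eq:theta}, we find
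\begin{align*}
t^2\{Y_i,Y_j\}&=[y_i,y_j]\to\omega_{ij}r^2,& t^2\{\Theta,Y_i\}&=t^{-1}[\theta,y_i]\to rv_i,\\
t^2\{\Theta,\nu\}&=[\theta,\nu]\to2r^2,& t^2\{Y_i,\nu\}&=t[y_i,\nu]\to0.
\end{align*}
These are the brackets \eqref{eq:an}, so $t^2\varphi_t^*\pi$ tends to the Poisson structure of $E$. Finally, let $H_t$ be the quadratic form in $\nu,\Theta,Y_i$ that pulls back to $r^2K$.
\end{proof}

\subsection{Non-conical orbits}
Suppose now that there is $c\in\fg_x$ with $x(c)=1$. Then $\fg=\bc c\oplus\fk$, and $\fk$ maps onto $\fg/\fg_x$.

\begin{prop}\label{pr:nonconical}
If $x$ does not vanish on $\fg_x$, then either $\cO$ is a Heisenberg orbit or it degenerates to one of the two models.
\end{prop}

\begin{proof}
Put $T(a,b,d)=x([a,[b,d]])$. Assume first that there are $a,b\in\fk$ with $\omega(a,b)=0$ and $T(a,a,b)\ne0$. Then $a\notin\fg_x$. The orthogonal complement of $a$ in $\fg/\fg_x$ has dimension at least $3$. After a small perturbation of $b$ preserving our assumptions, $a$ and $b$ are therefore independent modulo $\fg_x$. Complete $p_1=a$ and $\tau=b$ to elements $\tau,\sigma',q_i,p_i$ of $\fk$ that form a symplectic basis modulo $\fg_x$. Then Lemma~\ref{le:weights} applies with $Q=c\sigma'$.

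From now on assume that
\begin{equation}\label{eq:flat}
T(a,a,b)=0\qquad\text{whenever }a,b\in\fk\text{ and }\omega(a,b)=0.
\end{equation}
We claim that $\fn=\fg_x\cap\fk$ is an ideal. Let $\xi\in\fn$. By the Jacobi identity, the form $T(\cdot,\cdot,\xi)$ on $\fg$ is symmetric. Its kernel contains $c$, and it vanishes on $\fk\times\fk$ by \eqref{eq:flat}. So it is zero, which means that $[\fg,\xi]\subset\fg_x$. Also $[\fg,\xi]\subset\fk$, since $\xi\in\fg_x$. This proves the claim. The ideal $\fn$ vanishes at $x$, hence on $\cO$. Passing to $\fg/\fn$, we may assume that $\fg_x=\bc c$ and that $\omega$ is nondegenerate on $\fk$.

Write $T(a,a,b)=\omega(P(a),b)$ for a quadratic map $P:\fk\to\fk$. By \eqref{eq:flat} we have $P(a)\wedge a=0$. Hence $P(a)=3\mu(a)a$ for a linear form $\mu$, which we write as $\mu=\omega(\cdot,e)$ with $e\in\fk$. Polarization gives
$$T(a,b,d)+T(b,a,d)=3\mu(a)\omega(b,d)+3\mu(b)\omega(a,d).$$
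Subtract the same identity with $b$ and $d$ interchanged. By the Jacobi identity the left side becomes $3T(a,b,d)$. Since $T(a,b,d)=\omega(a,[b,d])$, we conclude that
\begin{equation}\label{eq:structure}
[b,d]=\omega(b,d)(c+2e)+\mu(b)d-\mu(d)b\qquad\text{for all }b,d\in\fk.
\end{equation}

Let $e=0$. Given $d\in\fk$, choose $a,b\in\fk$ orthogonal to $d$ with $\omega(a,b)=1$. This is possible because $n\ge2$. The Jacobi identity for $a,b,d$ gives $[c,d]=0$. So $[\fg,\fg]=\bc c$ is central, and $\cO$ is a Heisenberg orbit.

Let $e\ne0$. Choose $\theta\in\fk$ with $\mu(\theta)=1$. Let $y_1,\dots,y_{2m}$ be a basis of the orthogonal complement of $\theta,e$ in $\fk$, and put $\nu=c+2e$ and $\kappa=\nu-e$. Then \eqref{eq:structure} gives
$$[y_i,y_j]=\omega(y_i,y_j)\nu,\qquad[\theta,y_i]=y_i,\qquad[e,y_i]=0,\qquad[\theta,e]=\nu+e.$$
The first two relations imply $[\theta,\nu]=2\nu$, and hence $[\theta,\kappa]=\kappa$. Thus $\theta,y_i,\kappa,\nu$ is an eigenbasis for $\ad\theta$, with eigenvalues $0,1,1,2$. As $3$ is not an eigenvalue, $\nu$ commutes with $\kappa$ and with the $y_i$. It follows that $[\kappa,y_i]=0$ as well.

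So $\nu,\theta,y_i$ satisfy \eqref{eq:an} and are local coordinates on $\cO$ at $x$. The function $\kappa^2/\nu$ commutes with all of them, and therefore equals $1$ on $\cO$. The formulas \eqref{eq:coord} together with $\kappa=r$ now give a polynomial Poisson parametrization of $\cO$ near $x$. Take $\varphi_t$ to be this parametrization for all $t$, and take $H_t$ to be the quadratic form that pulls back to $r^2K$. This is a degeneration to the quartic model.
\end{proof}

Propositions~\ref{pr:conical} and~\ref{pr:nonconical} cover all orbits of dimension at least $4$. Together with Propositions~\ref{pr:painleve}, \ref{pr:quartic} and~\ref{pr:limit} they give the following statement, which contains Theorem~A(2).

\begin{thm}\label{th:main}
Let $\cO$ be a coadjoint orbit of dimension at least $4$ that is not a Heisenberg orbit. Then a very general $H\in S^2\fg$ has no conservation form on $\cO$.
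\end{thm}

\section{The centralizer of a quadratic Hamiltonian}

From now on $2n$ is the maximal dimension of a coadjoint orbit of $\fg$.

\subsection{From one orbit to $\fg^*$}\label{ss:good}
Suppose that $n\ge2$ and $[[\fg,\fg],\fg]\ne0$. The points whose orbit has dimension $2n$ and is not a Heisenberg orbit form a nonempty Zariski open subset of $\fg^*$. Fix a countable Zariski dense set of such points $x_j$, with orbits $\cO_j$. Call $H$ \emph{good} if it has no conservation form on any $\cO_j$. By Theorem~\ref{th:main}, a very general $H$ is good.

\begin{lem}\label{le:parallel}
Let $\fg$ be non-exceptional and let $H$ be very general. Then $X_f\wedge X_H=0$ for every rational function $f$ on $\fg^*$ that commutes with $H$.
\end{lem}

\begin{proof}
The vectors $X_f$ and $X_H$ span an isotropic subspace of the tangent space to the orbit. This settles the case $n\le1$. For $n\ge2$ take a good $H$. If $X_f\wedge X_H\ne0$, then at some $x_j$ the function $f$ is regular and this bivector is nonzero. Then $dH\wedge df$ is a conservation form on $\cO_j$, which is impossible.
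\end{proof}

\subsection{The zeros of the Euler--Arnold field}
Let $\fg$ be non-abelian. If $\dim[\fg,\fg]\ge2$, put $\pi'=\pi$. If $[\fg,\fg]=\bc a$, put $\pi'=\pi/a$, which is a constant tensor. In both cases $\pi'$ is polynomial and is nonzero outside a set of codimension at least $2$.

\begin{lem}\label{le:codim}
For $H$ in a nonempty Zariski open set, the zero set of $\pi'dH$ has codimension at least $2$ in $\fg^*$.
\end{lem}

\begin{proof}
Since $\dim\fg\ge2$, it suffices to consider points $x\ne0$ with $\pi'(x)\ne0$. At such a point the map $H\mapsto dH(x)$ is onto $\fg$, and the skew-symmetric matrix $\pi'(x)$ has rank at least $2$. So the pairs $(x,H)$ with $\pi'(x)dH(x)=0$ form a set of codimension at least $2$. The same then holds in a general fiber over $S^2\fg$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The abelian case is trivial. Let $\fg$ be non-abelian and non-exceptional, and let $H$ satisfy Lemmas~\ref{le:parallel} and~\ref{le:codim}. The centralizer of $H$ is graded, so consider a homogeneous element $f$ of it. We use induction on $\deg f$.

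By Lemma~\ref{le:parallel} we have $\pi'df=g\,\pi'dH$ for a rational function $g$. By Lemma~\ref{le:codim}, $g$ is regular outside a set of codimension $2$. It is therefore a polynomial, either zero or homogeneous of degree $\deg f-2$. We have
$$0=[X_H,X_f]=X_H(g)\,X_H,$$
so $g$ commutes with $H$. By induction $g=\sum_kC_kH^k$ with $C_k\in S(\fg)^\fg$. The Hamiltonian field of
$$f-\sum_k\frac{C_kH^{k+1}}{k+1}$$
is zero. So this polynomial is a Casimir, and $f\in S(\fg)^\fg[H]$.

If $\fg$ is exceptional, all its orbits are Heisenberg orbits. By Proposition~\ref{pr:heis}, the polynomial $I_1$ commutes with $H$, and for general $H$ it is independent of $H$ on some orbit. Hence $I_1\notin S(\fg)^\fg[H]$. This proves (1).

If an element of $U(\fg)$ commutes with $\Delta$, its symbol commutes with $H$. By (1) the symbol has the form $\sum_kC_kH^k$ with homogeneous Casimirs $C_k$. The symmetrization $\widehat C_k\in U(\fg)$ is central and has symbol $C_k$. Subtracting $\sum_k\widehat C_k\Delta^k$ lowers the order, and (2) follows by induction.
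\end{proof}

\section{Killing tensors of left-invariant metrics}

In this section $G$ is a connected real Lie group and $\fg$ is the complexification of its Lie algebra $\fg_{\mathbb R}$. We identify $T^*G$ with $G\times\fg_{\mathbb R}^*$ by left translations. Let $J$ be the momentum map for left translations. Its components are the integrals defined by the right-invariant vector fields. The projection $(g,x)\mapsto x$ maps each level of $J$ submersively onto a coadjoint orbit. The canonical form of $T^*G$ restricts on this level to the pullback of the symplectic form of the orbit, up to sign.

\subsection{The representation on Killing tensors}
Fix a left-invariant metric with Hamiltonian $H$ and an integer $d\ge2$. The complex-valued integrals of the geodesic flow that are polynomial of degree at most $d$ in momenta form a finite-dimensional space, see e.g.\ \cite{w}. Let $V$ be its dual. Left translations define a representation $\rho$ of $G$ on $V$. Evaluation of integrals is an equivariant map
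$$\Phi:T^*G\to V,\qquad\Phi(g,x)=\rho(g)F(x),$$
where $F$ is polynomial. For $x\in\fg^*$ put
$$\cK_x=\{(\xi,v)\in\fg\oplus\fg^*\ |\ \rho(\xi)F(x)+dF_x(v)=0\}.$$
For real $x$ this is the complexified kernel of $d\Phi$ at $(g,x)$, for any $g$. Since $\Phi$ is constant along the geodesic flow, we have
\begin{equation}\label{eq:cov}
dF_x(X_H)\in\rho(\fg)F(x).
\end{equation}

\begin{prop}\label{pr:killing}
Suppose that $H$ has no conservation form on an orbit $\cO\subset\fg^*$ of positive dimension. Then for $x$ in a dense open subset of $\cO$, the projection of $\cK_x$ to $\fg^*$ contains $T_x\cO\cap\ker dH$.
\end{prop}

\begin{proof}
The function $H$ is not constant on $\cO$. We work on a dense open subset of $\cO$ where $dH|_\cO\ne0$, and shrink it when necessary. We must show that $dF(v)\in\rho(\fg)F$ for all $v$ tangent to the levels of $H|_\cO$.

Let $A$ be the Zariski closure of $\rho(G)$ in $GL(V)$ and let $\fa$ be its Lie algebra. The group $A$ is connected. By a theorem of Chevalley \cite[Corollary 7.9]{bo}, $[\fa,\fa]\subset\rho(\fg)$. Hence $A$ acts trivially on $\fa/\rho(\fg)$.

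The Zariski closure $W$ of $A\cdot F(\cO)$ is irreducible. By Rosenlicht's theorem \cite{r}, $W$ has a dense open invariant subset on which finitely many invariant rational functions separate the orbits. Shrinking it, we may assume that it is smooth and that the differentials of these functions cut out the tangent spaces to the orbits. This subset meets $F(\cO)$. By \eqref{eq:cov} the invariants pull back to rational integrals of $H$ on $\cO$. By assumption these integrals are locally constant on the levels of $H$. So $F$ locally maps each level into a single $A$-orbit.

Let $\fa_{F(x)}$ be the stabilizer of $F(x)$, and put $\fs(x)=\rho(\fg)+\fa_{F(x)}$. This subspace of $\fa$ depends rationally on $x$. It is locally constant on the levels of $H$, because $A$ acts trivially on $\fa/\rho(\fg)$. Fix a basis of $\fa$, and let $\chi(x)\in\fa^*$ be a member of the reduced echelon basis of the annihilator of $\fs(x)$. Then $\chi$ is also rational and locally constant on the levels.

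For $v$ tangent to a level, write $dF(v)=\eta F$ with $\eta\in\fa$ and put $\alpha(v)=\chi(\eta)$. This does not depend on the choice of $\eta$. It is obtained by solving linear equations with rational coefficients, so it extends to a rational $1$-form $\alpha$ on $\cO$. Locally on a level, $\alpha$ is the pullback of the invariant $1$-form on an $A$-orbit defined by the constant $\chi$. That form is closed because $\chi$ vanishes on $[\fa,\fa]$. Thus $\beta=dH\wedge\alpha$ is closed. By \eqref{eq:cov} we have $\alpha(X_H)=0$, so $\beta$ satisfies \eqref{eq:cons}. Therefore $\beta=0$, that is, $\alpha(v)=0$.

This holds for every $\chi$ in the basis. Hence $\eta\in\fs(x)$ and $dF(v)\in\rho(\fg)F$.
\end{proof}

\subsection{Integrability of the geodesic flow}
Both Liouville and noncommutative integrability provide finitely many integrals whose differentials have an isotropic common kernel on a nonempty open subset of $T^*G$. This is the only consequence of integrability that we use.

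\begin{proof}[Proof of Theorem~C]
(1) By Sadetov's theorem \cite{s}, $S(\fg_{\mathbb R})$ contains $\dim G-n$ algebraically independent commuting elements. Composing them with $J$ gives commuting integrals of any left-invariant metric. For general $H$ we also have $n$ commuting left-invariant integrals that are independent on a general orbit. For $n=1$ take $H$ itself, and in the two-step nilpotent case take $I_0,\dots,I_{n-1}$ from Proposition~\ref{pr:heis}. The two families commute with each other. The first is constant on the levels of $J$, and the second is independent on a general level. So together they form $\dim G$ independent commuting integrals.

(2) Here $n\ge2$ and $[[\fg,\fg],\fg]\ne0$, so almost every metric has a good Hamiltonian in the sense of \S\ref{ss:good}. Suppose that the flow of such a metric is integrable by integrals of degree at most $d$. Then $\cK_x$ is isotropic for $x$ in a nonempty open subset of $\fg^*_{\mathbb R}$. Let $\mathcal U\subset\fg^*$ be the Zariski open set on which $\dim\cK_x$ is minimal. Isotropy is a Zariski closed condition on $\mathcal U$, so it holds on all of $\mathcal U$.

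The set $\mathcal U$ contains some $x_j$, and so it meets $\cO_j$ in a nonempty open set. Choose a point $x$ in this set to which Proposition~\ref{pr:killing} applies. We have $\cK_x\subset\ker dJ$, so the canonical form on $\cK_x$ is pulled back from $T_x\cO_j$, up to sign. The image of $\cK_x$ contains a hyperplane of $T_x\cO_j$. On a hyperplane the symplectic form has rank $2n-2>0$. Hence $\cK_x$ is not isotropic, a contradiction.
\end{proof}

\end{document}
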